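\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{Theorem}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem*{Remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Circle}{{\mathbb S}^1}
\newcommand{\Nest}{\mathcal{N}}
\newcommand{\sm}{\setminus}
\newcommand{\ovl}[1]{\overline{#1}}

\begin{document}

\title[Nested Ray Pairs and Biaccessibility]{Nested Ray Pairs and the Dimension of Biaccessible Angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Meerkamp and Schleicher: if a
polynomial Julia set is connected and is not an interval, then the angles of
the rays that land at biaccessible points form a set of Hausdorff dimension
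less than $1$. The proof rests on the observation that the angular lengths of
nested ray pairs leave gaps at all scales. It is self-contained, including
the identification of the exceptional case.
\end{abstract}

\maketitle

\section{Introduction}
\label{Sec:Intro}

Let $p$ be a complex polynomial with connected filled Julia set $K$. A point
of the Julia set $J=\partial K$ is \emph{biaccessible} if two or more dynamic
rays land there. If one pictures $K$ as a tree, these are the points that do
not sit at the tip of a branch. How many rays land at such points? When $K$
is a straight segment, all but two of them do. Meerkamp and Schleicher
\cite{MS} showed that in every other case very few do, and the purpose of
this note is to give a simpler proof of their result.

\begin{Theorem}[Dimension of biaccessible angles]
Suppose that the Julia set of a polynomial of degree $d\ge2$ is connected and
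is not an interval (a straight segment). Then the set $\Lambda$ of angles of
the rays that land at biaccessible points satisfies $\dim_H\Lambda<1$.
\end{Theorem}

Neither local connectivity nor any condition on the critical orbits is
assumed.

That $\Lambda$ has Lebesgue measure zero was proved by Zakeri \cite{Za} for
locally connected quadratic Julia sets, and by Smirnov \cite{Sm} and Zdunik
\cite{Zd} in general. Bruin and Schleicher \cite{BS} estimated
$\dim_H\Lambda$ for quadratic polynomials. More recently, Gao \cite{Ga}
proved that this dimension depends continuously on the polynomial, and
Kewarth \cite{Ke} determined the maxima of the closely related core entropy
on the space of primitive majors.

The only earlier proof of the theorem in full generality that we know of is
the one in \cite{MS}. It quotes a lemma of Zdunik to obtain three disjoint
arcs cut off by ray pairs, and counts their ``narrow'' preimages, keeping
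track of those lost to critical values. It then shows that an angle under
infinitely many narrow preimages is not biaccessible, and estimates the
dimension of the remaining angles by a covering argument that allows for the
losses.

We keep the three arcs but use them differently. Think of a ray pair as an
interval $[s,t]$ of angles. The set $\Lambda$ consists of the endpoints of
countably many nested families of such intervals. Within one family, $s$ and
$t$ are Lipschitz functions of the length $t-s$, so it is enough to study the
\emph{set of lengths}. This set has a gap of definite size, because a nested
family must jump over one of the three arcs. Moreover, a $d$-adic piece of
it, magnified to unit size, is the set of lengths of another nested family.
So there are gaps everywhere and at all scales, and the theorem follows. This
argument (Sections~\ref{Sec:Nests} and~\ref{Sec:Dimension}) uses only forward
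iteration of angles; it involves no preimages and no critical points.
Section~\ref{Sec:Tips} supplies the three arcs by means of the Schwarz lemma,
so that Zdunik's lemma is not needed either.

\begin{Remark}
Several ingredients have earlier sources. The trichotomy in
Section~\ref{Sec:Tips} is modeled on the one in \cite[Section~3]{MS}, whose
exceptional case comes from \cite[Lemma~2]{Zd}; we prove it for a different
notion of endpoint. Finite sets whose non-critical preimages stay in the set
are familiar from the work of Makarov and Smirnov \cite{MaS}, and the
differential equation for Chebyshev polynomials is classical. Nested families
play the role of the spine in \cite{Za}. The dynamics of leaf lengths goes
back to Thurston \cite{Th}, and was applied to real quadratic leaves in
\cite{BCIT}. Cutting a family into at most $d$ pieces and mapping each piece
forward resembles Thurston's entropy algorithm \cite{TBG}, where a shortage
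of pieces is known to lower the entropy \cite[Section~3]{Ke}. The final count
is the usual one for porous sets. What appears to be new is to apply it to
the set of lengths of a nested family.
\end{Remark}

\section{Background}
\label{Sec:Background}

We use only basic facts from \cite{Mi}. The set $K$ is compact and completely
invariant. Since it is connected, it contains all critical points and
critical values of $p$. A periodic point in $J$ is never critical. There is a
conformal isomorphism $\psi\colon\C\sm\ovl\D\to\C\sm K$ with
$\psi(z^d)=p(\psi(z))$, and the \emph{ray} at angle $t$ is
$R_t=\{\psi(re^{2\pi it}):r>1\}$. Angles are taken in $\Circle=\R/\Z$ or in
$\R$, as convenient. The ray \emph{lands} at $z$ if $\psi(re^{2\pi it})\to z$
as $r\searrow1$. In this case $R_{dt}=p(R_t)$ lands at $p(z)$, each of the
$d$ rays in $p^{-1}(R_t)$ lands at a point of $p^{-1}(z)$, and every point of
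$p^{-1}(z)$ receives at least one of them \cite[\S18]{Mi}. In particular,
preimages of biaccessible points are biaccessible.

We write $s\sim t$ if $R_s$ and $R_t$ land at the same point; the two rays
may coincide. Thus
\begin{equation}
\label{Eq:Forward}
s\sim t\quad\Longrightarrow\quad ds\sim dt .
\end{equation}

A \emph{ray pair} is the union of two different rays and their common landing
point, which we call the \emph{root}. Ray pairs with different roots are
disjoint. By the Jordan curve theorem, a ray pair is the common boundary of
two simply connected domains in $\C$, its \emph{wedges}. The rays that meet a
wedge $W$ are contained in it, and their angles form one of the two open arcs
of $\Circle$ between the angles of $\partial W$. We denote this arc by
$A(W)$. Two elementary properties of a wedge $W$ will be needed.
\begin{itemize}
\item[(W1)] \emph{If a ray pair $P$ lies in $\ovl W$, then one of its wedges
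lies in $W$.} Indeed, the connected set $\C\sm\ovl W$ lies in one wedge of
$P$; take the other.
\item[(W2)] \emph{If $g$ is a holomorphic inverse branch of an iterate of $p$
on $W$, and $V$ is a wedge with $\ovl V\subset W$, then $g(V)$ is a wedge
with closure $g(\ovl V)$.} Indeed, $g$ is injective and $g(\ovl V)$ is closed
in $\C$, so the domain $g(V)$ is bounded by the ray pair $g(\partial V)$.
\end{itemize}

\section{Tips of the Julia Set}
\label{Sec:Tips}

\begin{definition}[Tip]
A point $e\in K$ is a \emph{tip} if there are wedges $W_0,W_1,\dots$ with
$\ovl{W_{k+1}}\subset W_k$ for all $k$ and $K\cap\bigcap_kW_k=\{e\}$.
\end{definition}

The compact sets $K\cap\ovl{W_k}$ then decrease to $\{e\}$, so they
eventually lie in any given neighborhood of $e$.

\begin{lemma}[Two tips]
\label{Lem:TwoTips}
If $\Lambda$ is non-empty, then there are at least two tips.
\end{lemma}

\begin{proof}
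Every point of $J$ has a non-periodic preimage: at most one preimage is
periodic, and this one is not critical, so it cannot be the only one. Hence
there is a ray pair $P$ with non-periodic root. Let $W^1,W^2$ be its wedges,
and choose $n$ so that both arcs $A(W^i)$ are longer than $d^{-n}$. Put
$q=p^{\circ n}$ and $X=q^{-1}(P)$. Then $X$ is a finite union of ray pairs,
and it is disjoint from $P$ because the root of $P$ is not periodic.

By the choice of $n$, each $W^i$ contains a ray of $X$, and hence a ray pair
of $X$. By (W1), it contains the closure of a wedge bounded by a ray pair of
$X$. Among the finitely many such wedges, let $V^i$ be minimal under
inclusion. Then $V^i$ does not meet $X$. Otherwise it would contain a ray of
$X$; whether this ray lands in $V^i$ or at its root, it belongs to a ray pair
in $X\cap\ovl{V^i}$, and (W1) would give a smaller wedge.

So $V^i$ is a component of $\C\sm X=q^{-1}(W^1\cup W^2)$, and $q$ maps it
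properly onto $W^{i'}$ for some $i'\in\{1,2\}$. The open arc $A(V^i)$
contains no angle of $X$, so its length is at most $d^{-n}$, and $q$ is
injective on $V^i\sm K$. Thus $q\colon V^i\to W^{i'}$ has degree one. Let
$g_i\colon W^{i'}\to V^i$ be its inverse, and define
\[
W^i_0=W^i,\qquad W^i_{k+1}=g_i\bigl(W^{i'}_k\bigr)\qquad(i=1,2;\ k\ge0).
\]
By (W2) and induction, these are wedges with $\ovl{W^i_{k+1}}\subset W^i_k$.
The closure of a wedge always meets $K$, so $C_i=K\cap\bigcap_kW^i_k$ is a
non-empty compact subset of $W^i$. By construction, $C_i=g_i(C_{i'})$.

Let $\rho_i$ be the diameter of $C_i$ in the hyperbolic metric of $W^i$. The
map $g_i\colon W^{i'}\to W^i$ is not onto, so it strictly decreases
hyperbolic distances by the Schwarz lemma. As $C_i$ is compact, $\rho_i>0$
implies $\rho_i<\rho_{i'}$. The latter is impossible for
$\rho_i=\max(\rho_1,\rho_2)$, so $\rho_1=\rho_2=0$. Hence $C_1$ and $C_2$ are
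single points, and these are two different tips.
\end{proof}

\begin{lemma}[Trichotomy]
\label{Lem:Trichotomy}
Either $\Lambda$ is empty, or $J$ is an interval, or there are at least three
tips.
\end{lemma}

\begin{proof}
We first show that a non-critical preimage $w$ of a tip $e$ is a tip. For
large $k$, the wedge $W_k$ around $e$ contains no critical value except
possibly $e$. The local inverse $g$ of $p$ with $g(e)=w$ then extends to all
of $W_k$, because the fundamental group of $W_k\sm\{e\}$ is generated by a
small loop around $e$. By (W2), the wedges $g(W_{k+1}),g(W_{k+2}),\dots$ show
that $w$ is a tip.

By Lemma~\ref{Lem:TwoTips}, it remains to consider the case of exactly two
tips. After an affine conjugation, they are $\pm1$. By the first paragraph,
every simple zero of $p(z)^2-1$ is a zero of $z^2-1$. A zero of order $m\ge2$
is a zero of $p'(z)^2$ of order $2m-2\ge m$. Therefore $p(z)^2-1$ divides
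$(z^2-1)p'(z)^2$. Both have degree $2d$, and comparing leading coefficients
gives
\[
(z^2-1)\,p'(z)^2=d^2\bigl(p(z)^2-1\bigr).
\]
The non-constant entire function $u(\theta)=p(\cos\theta)$ thus satisfies
$(u')^2=d^2(1-u^2)$, and so $u''=-d^2u$. Since $u'(0)=0$ and $u(0)=\pm1$, we
get $p(\cos\theta)=\pm\cos(d\theta)$. The orbit of $\cos\theta$ is therefore
bounded exactly when $\theta$ is real, and $J=K=[-1,1]$.
\end{proof}

In the next two sections we may thus assume that there are three tips.

\section{Nested Ray Pairs}
\label{Sec:Nests}

The tips enter only through the following consequence.

\begin{lemma}[Three arcs]
\label{Lem:Arcs}
There are pairwise disjoint open arcs $A_1,A_2,A_3\subset\Circle$ and
non-empty open subarcs $B_i\subset A_i$ such that $t\in B_i$ and $s\sim t$
imply $s\in A_i$.
\end{lemma}

\begin{proof}
Around three tips $e_i$, choose wedges $V_i,W_i$ with
$e_i\in\ovl{V_i}\subset W_i$, so small that the sets $K\cap\ovl{W_i}$ are
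pairwise disjoint. For $i\ne j$, the root of $\partial W_j$ is outside
$\ovl{W_i}$, hence so is all of $\partial W_j$. Thus $W_i$ lies on one side
of $\partial W_j$, and since $e_i\notin W_j$, it is disjoint from $W_j$. Put
$A_i=A(W_i)$ and $B_i=A(V_i)$. If a ray with angle in $B_i$ lands, it does so
in $\ovl{V_i}\subset W_i$, and every ray landing there has its angle in
$A_i$.
\end{proof}

Let $\delta>0$ be the length of the shortest of the arcs $B_i$.

\begin{definition}[Nest]
A \emph{nest} is a family $\Nest$ of intervals $[s,t]\subset\R$ with
$s\sim t$ and $0\le t-s<1$ that is totally ordered by inclusion. We write
$L(\Nest)\subset[0,1)$ for the set of lengths of its members.
\end{definition}

\begin{lemma}[A gap in the set of lengths]
\label{Lem:Gap}
For every nest $\Nest$, the set $[0,1]\sm L(\Nest)$ contains an open interval
of length $\delta$.
\end{lemma}

\begin{proof}
We may assume that $\Nest$ is non-empty. Let $x$ be a point common to all
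members, and let $y$ be the infimum of their left endpoints. Then every
$[s,t]\in\Nest$ satisfies
\[
y\le s\le x\le t\le y+1 .
\]
One of the three arcs $A_i$ contains neither $x$ nor $y$ modulo $1$, so it
lifts to a subinterval of $(y,x)$ or of $(x,y+1)$. The two cases are mirror
images of each other; suppose it is the second, and let
$(a,b)\subset(x,y+1)$ be the lift of $B_i$. No member $[s,t]$ has
$t\in(a,b)$: by Lemma~\ref{Lem:Arcs}, its left endpoint $s\in[y,x]$ would lie
in $A_i$ modulo $1$, which is impossible.

Let $c\in[y,x]$ be the infimum of the left endpoints of the members with
$t\le a$, or $c=x$ if there are none. These members have length at most
$a-c$. Every other member has $t\ge b$. It therefore contains all of the
former, as well as $x$, so it has $s\le c$ and length at least $b-c$. Hence
$L(\Nest)$ avoids the interval $(a-c,b-c)\subset[0,1]$, and $b-a\ge\delta$.
\end{proof}

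\section{Hausdorff Dimension}
\label{Sec:Dimension}

Fix a power $D=d^N$ with $D\ge2/\delta$.

\begin{lemma}[Covering a nest]
\label{Lem:Cover}
For every nest $\Nest$ and every $k\ge0$, the endpoints of the members of
$\Nest$ can be covered by $2(D-1)^k$ intervals of length $D^{-k}$.
\end{lemma}

\begin{proof}
For $j=0,\dots,D-1$, put
\[
\Nest_j=\bigl\{[Ds,\,Dt-j]\ :\ [s,t]\in\Nest,\ \ j\le D(t-s)<j+1\bigr\}.
\]
This is again a nest: the lengths lie in $[0,1)$, inclusions are preserved,
and $Ds\sim Dt-j$ by \eqref{Eq:Forward}. By definition,
\[
L(\Nest)=\bigcup_{j=0}^{D-1}\frac{j+L(\Nest_j)}{D}.
\]
The gap from Lemma~\ref{Lem:Gap} contains one of the intervals
$[j/D,(j+1)/D)$, so at least one $\Nest_j$ is empty. By induction on $k$, for
all nests at once, $L(\Nest)$ can be covered by $(D-1)^k$ intervals of length
$D^{-k}$.

Finally, if the lengths of two nested intervals differ by at most $D^{-k}$,
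then so do their left endpoints, and so do their right endpoints.
\end{proof}

\begin{proof}[Proof of the Theorem]
By Lemma~\ref{Lem:Trichotomy}, we may assume that there are three tips. For
every biaccessible point $z$, choose one angle $\theta_z\in[0,1)$ whose ray
lands at $z$. For every other angle $t\in[0,1)$ whose ray lands at $z$, form
the closed interval with endpoints $\theta_z$ and $t$. Each angle in
$\Lambda$ is an endpoint of one of these intervals.

If the interiors of two such intervals meet, then one contains the other. For
intervals from the same point $z$, this is because they share the endpoint
$\theta_z$; for different points, it is because the two ray pairs are
disjoint. So for each rational $r$, the intervals that contain $r$ in their
interior form a nest, and every interval belongs to one of these countably
many nests. By Lemma~\ref{Lem:Cover}, the endpoints of a nest form a set of
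Hausdorff dimension at most $\log(D-1)/\log D$. Therefore
\begin{equation}
\label{Eq:Bound}
\dim_H\Lambda\le\frac{\log(D-1)}{\log D}<1 .
\end{equation}
This proves the theorem.
\end{proof}

\section{A Remark on Laminations and Entropy}
\label{Sec:Laminations}

The dimension estimate applies to laminations in the sense of \cite{Th}, and
it needs only forward invariance. Consider any family of chords of the unit
disk that do not cross, such that multiplication of angles by $d$ sends each
chord to a chord of the family or to a point. Suppose that three of the
chords cut off open arcs $B_1,B_2,B_3$ with disjoint closures and lengths at
least $\delta$. Read $s\sim t$ as saying that $s$ and $t$ are equal in
$\Circle$ or joined by a chord. Then \eqref{Eq:Forward} holds, and so does
Lemma~\ref{Lem:Arcs} if $A_i$ is a slight enlargement of $B_i$. The proofs of
Lemmas~\ref{Lem:Gap} and~\ref{Lem:Cover} need no change. Viewed as
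subintervals of $[0,1)$, the chords around a given rational number form a
nest. Hence the bound \eqref{Eq:Bound} holds for the set of all endpoints of
chords.

For a postcritically finite polynomial, Thurston's formula says that the core
entropy equals $\dim_H\Lambda\cdot\log d$; see \cite{Ga} for references and
an extension. In these terms, \eqref{Eq:Bound} bounds the core entropy by
$\frac1N\log(d^N-1)$: of the $d^N$ pieces into which a nest could split after
$N$ steps, at least one is always missing.

\end{document}
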